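\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAp}{Theorem A$'$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}_2}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rp}{\operatorname{Re}}

\begin{document}

\title[A short proof of the moment map theorem]{A short proof of the moment map theorem for the analytic functional calculus}
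\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A25; Secondary 47A60, 46E22}
\keywords{Complete spectral set, holomorphic functional calculus, reproducing kernel, moment map, Crouzeix's conjecture}

\begin{abstract}
Putinar and Tsikalas proved that, if the moment map of a nondegenerate Hilbert space of holomorphic functions is accretive at an operator $T$, then the matrix-valued functional calculus $F\mapsto F(T)$ is bounded by $\sqrt2$ times the multiplier constant of the space. We give a shorter proof, which includes their refinement with separate left and right multiplier norms. It uses no extremal or approximately extremal vectors. Instead, a single function on the Hilbert space is shown not to increase under suitable multiples of $F(T)$ and $F(T)^*$, and the bound follows by taking powers. The same proof shows that nondegeneracy can be replaced by the absence of common zeros on the spectrum.
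\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Spectral sets}
Let $T$ be a bounded operator on a Hilbert space $H$, with spectrum in a domain $\Om\subseteq\C$. The theory of spectral sets, which began with von Neumann \cite{vN}, looks for constants $K$ such that
\[
\norm{F(T)}\le K\sup_\Om\norm F
\]
for bounded holomorphic functions $F$ on $\Om$. Such a bound is \emph{complete} if $F$ may take values in the algebra $M_d$ of complex $d\times d$ matrices, with $K$ independent of $d$.

For convex $\Om$ containing the numerical range of $T$, Crouzeix \cite{Cr04} conjectured that $K=2$ suffices. After the bounds of Delyon and Delyon \cite{DD} and of Crouzeix and Palencia \cite{CP17}, the scalar conjecture was settled by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}. The complete bound $2$ was obtained in dimension three in \cite{ACV,Looi}, and in general by OpenAI \cite{OAI,OAI2}. Putinar and Tsikalas \cite{PT} then turned the argument of \cite{OAI} into a general principle. From it they derived complete bounds for annuli, strips, sectors and domains with real-analytic boundary, several of them sharp. This note is about the proof of that principle.

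\subsection*{The moment map theorem}
Let $\E$ be a Hilbert space of holomorphic functions on $\Om$ in which point evaluations are continuous, and let $(e_j)$ be an orthonormal basis. Following \cite{PT}, the \emph{moment map} of $\E$ at $T$ is the operator
\begin{equation}\label{eq:moment}
\Psi_T(X)=\sum_je_j(T)\,X\,e_j(T)^*
\end{equation}
on the Hilbert--Schmidt class $\Sc(H)$. It is \emph{accretive} if $\Rp\tr\big(X^*\Psi_T(X)\big)\ge0$ for all $X\in\Sc(H)$. The space $\E$ is \emph{nondegenerate} if the constant $1$ is a locally uniform limit of functions in $\E$. For holomorphic $F:\Om\to M_d$, let $m_\ell(F)$ and $m_r(F)$ be the norms of left and right multiplication by $F$ on $d\times d$ matrices with entries in $\E$. The \emph{multiplier constant} $M(\E)$ is the supremum of these norms over all $d$ and all $F$ with $\sup_\Om\norm F\le1$ (Section~\ref{ssec:kernels}).

\begin{theoremA}[{\cite[Theorem~A]{PT}}; Corollary~\ref{cor:main}]
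Suppose that $\E$ is nondegenerate. Whenever $\sigma(T)\subset\Om$ and $\Psi_T$ is accretive,
\[
\norm{F(T)}\le\sqrt2\,M(\E)\sup_\Om\norm F
\]
for all $d\ge1$ and all bounded holomorphic $F:\Om\to M_d$.
\end{theoremA}

The strongest form in \cite{PT}, Theorem~3.3 there, assumes in place of nondegeneracy that $\Rp q(T)\ge\delta I$ for some $q\in\E$ and $\delta>0$, and concludes that $\norm{F(T)}^2\le2\,m_\ell(F)\,m_r(F)$. We prove this inequality under a weaker hypothesis.

\begin{theoremAp}[Theorem~\ref{thm:main}]
If $\Psi_T$ is accretive and the ranges of the operators $q(T)$, $q\in\E$, span a dense subspace of $H$, then
\[
\norm{F(T)}^2\le2\,m_\ell(F)\,m_r(F)
\]
for all $d\ge1$ and all holomorphic $F:\Om\to M_d$ with $m_\ell(F),m_r(F)<\infty$.
\end{theoremAp}

Let $S(x,y)$ be the squared norm of the functional $Q\mapsto\ip x{Q(T)y}$. The proof in \cite{OAI} compares three values of $S$ at a top singular pair of the matrix $F(T)$. An operator need not have such a pair, so \cite{PT} works with sequences of approximate singular vectors. The resulting errors are estimated, carried through a Cauchy--Schwarz inequality for $\Rp\Psi_T$, and removed in the limit after a division. The division needs a uniform lower bound for $S$ along the sequences, and this is where the hypothesis $\Rp q(T)\ge\delta I$ is used.

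Our observation is that no special vectors are needed. If both multiplier norms are at most $1/\sqrt2$, then
\[
S\big(F(T)x,F(T)x\big)\le S(x,x),\qquad S\big(F(T)^*x,F(T)^*x\big)\le S(x,x)
\]
for \emph{every} $x$, and each inequality takes one line. Unlike an inequality at a singular pair, these can be iterated. They bound the powers of the positive operator $F(T)^*F(T)$, which must therefore be a contraction.

\subsection*{What is new}
The function $S$, its expression through $\Psi_T$, and its behaviour under left and right multiplication come from \cite[Section~3]{OAI} and \cite[Section~3]{PT}; we reprove the little that we need. Bounding a symmetric operator through the growth of its powers in an auxiliary norm is a classical device of Krein \cite{Kr} and Lax \cite{Lax}. Iterations of a different kind, over powers or products of functions and at a fixed norming vector, occur in \cite[Lemma~1]{LS} and \cite[Section~2]{Looi}. To our knowledge, the following are new:
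\begin{enumerate}[(i)]
\item the monotonicity of $S(x,x)$, and the resulting proof of Theorem~A, which has no singular vectors, error terms or lower bounds for $S$;
\item the weaker hypothesis of Theorem~A$'$, which holds whenever the functions of $\E$ have no common zero in $\sigma(T)$ (Proposition~\ref{prop:zeros}).
\end{enumerate}
The applications in \cite{PT} also require the construction of suitable spaces $\E$, which we do not revisit. The factor $\sqrt2$ in Theorem~A is best possible \cite[Remark~3.7]{PT}.

\subsection*{Organization}
Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:main} proves Theorems~A and~A$'$. Section~\ref{sec:zeros}, on which these proofs do not depend, examines the density hypothesis.

\section{Setting}\label{sec:setting}

\subsection{Conventions and holomorphic calculus}
All Hilbert spaces are complex, and $\ip\cdot\cdot$ is linear in its second argument. We write $uu^*$ for the operator $v\mapsto\ip uv u$, and $\ip XY_{\mathrm{HS}}=\tr(X^*Y)$ for $X,Y\in\Sc(H)$.

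From now on, $T\in\B(H)$ and $\sigma(T)\subset\Om$. For holomorphic $f$ on $\Om$, the operator $f(T)$ is the Riesz--Dunford integral $\frac1{2\pi i}\int_\Gamma f(z)(z-T)^{-1}dz$ over a fixed cycle $\Gamma$ that surrounds $\sigma(T)$ in $\Om$ \cite[Section~VII.4]{Con}. By the Cauchy--Schwarz inequality, there is a constant $C$, independent of $f$, with
\begin{equation}\label{eq:RD}
\norm{f(T)}^2\le C\int_\Gamma|f(z)|^2\,|dz| .
\end{equation}
For $F=[F_{st}]:\Om\to M_d$, the operator matrix $F(T)=[F_{st}(T)]$ acts on $H^d=\C^d\otimes H$, and $(FG)(T)=F(T)G(T)$.

\subsection{Moment maps and multipliers}\label{ssec:kernels}
The space $\E$ is separable, since the evaluations at a countable dense subset of $\Om$ separate its elements. The squared norm of evaluation at $z$ is $\sum_j|e_j(z)|^2$, and it is bounded on $\Gamma$ by the uniform boundedness principle. So \eqref{eq:RD} shows that $f\mapsto f(T)$ is bounded on $\E$ and that $\sum_j\norm{e_j(T)}^2<\infty$. In particular, the series \eqref{eq:moment} converges and defines a bounded operator on $\Sc(H)$.

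Let $\E_d$ be the Hilbert space of $d\times d$ matrices $Q$ with entries in $\E$, with $\norm Q^2=\sum_{s,t}\norm{Q_{st}}_\E^2$. The functions $e_jE_{st}$, where the $E_{st}$ are the matrix units, form an orthonormal basis. The numbers $m_\ell(F)$ and $m_r(F)$ are the norms of $Q\mapsto FQ$ and $Q\mapsto QF$ on $\E_d$, taken to be $\infty$ if the map does not preserve $\E_d$. Since $m_\ell(F)$ is the multiplier norm of $F$ on columns and $m_r(F)=m_\ell(F^{\mathsf T})$, one obtains the same $M(\E)$ from multiplication on $\E\otimes\C^d$ alone.

\section{The moment map theorem}\label{sec:main}

Fix $d\ge1$. For $x,y\in H^d$ put
\[
S(x,y)=\sup\big\{|\ip x{Q(T)y}|^2:\ Q\in\E_d,\ \norm Q\le1\big\},
\]
which is finite because $f\mapsto f(T)$ is bounded on $\E$.

\begin{lemma}\label{lem:S}
If $\Psi_T$ is accretive, then $S(x,y)\le S(x,x)+S(y,y)$ for all $x,y\in H^d$.
\end{lemma}

\begin{proof}
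Let $P_x=\sum_sx_sx_s^*$. By Parseval's identity in the basis $(e_jE_{st})$,
\[
S(x,y)=\sum_{j,s,t}|\ip{x_s}{e_j(T)y_t}|^2=\ip{P_x}{\Psi_T(P_y)}_{\mathrm{HS}} .
\]
Accretivity at $P_x-P_y$ thus reads $S(x,y)+S(y,x)\le S(x,x)+S(y,y)$, and $S(y,x)\ge0$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\Psi_T$ is accretive and that the ranges of the operators $q(T)$, $q\in\E$, span a dense subspace of $H$. If $F:\Om\to M_d$ is holomorphic and $m_\ell(F),m_r(F)<\infty$, then
\[
\norm{F(T)}^2\le2\,m_\ell(F)\,m_r(F).
\]
\end{theorem}

\begin{proof}
Take any $a>m_\ell(F)$ and $b>m_r(F)$, and put
\[
U=\frac{F(T)}{\sqrt2\,b},\qquad V=\frac{F(T)^*}{\sqrt2\,a},\qquad A=VU=\frac{F(T)^*F(T)}{2ab}.
\]
As $Q(T)F(T)=(QF)(T)$ and $F(T)Q(T)=(FQ)(T)$, the definition of $S$ gives $2S(x,Uy)\le S(x,y)$ and $2S(Vx,y)\le S(x,y)$. Hence, by Lemma~\ref{lem:S},
\begin{align*}
2S(Ux,Ux)&\le S(Ux,x)\le S(Ux,Ux)+S(x,x),\\
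2S(Vx,Vx)&\le S(x,Vx)\le S(Vx,Vx)+S(x,x).
\end{align*}
So neither $U$ nor $V$ increases $S(x,x)$, and therefore
\begin{equation}\label{eq:mono}
S(A^nx,A^nx)\le S(x,x)\qquad(x\in H^d,\ n\ge1).
\end{equation}

Let $x$ be a unit vector of the form $\sum_{i=1}^mQ_i(T)y_i$, with $Q_i\in\E_d$ and $y_i\in H^d$. By hypothesis, such vectors are dense in the unit sphere. Since $A\ge0$, the inequality $\ip x{A^nx}^2\le\norm{A^nx}^2=\ip x{A^{2n}x}$ gives
\begin{equation}\label{eq:powers}
\ip x{Ax}^n\le\ip{A^nx}x\qquad(n=1,2,4,8,\dots).
\end{equation}
On the other hand, by Lemma~\ref{lem:S} and \eqref{eq:mono},
\[
\ip{A^nx}x\le\sum_i\norm{Q_i}\,S(A^nx,y_i)^{1/2}\le\sum_i\norm{Q_i}\,\big(S(x,x)+S(y_i,y_i)\big)^{1/2},
\]
a bound independent of $n$. Thus $\ip x{Ax}\le1$, that is, $\norm{F(T)x}^2\le2ab$.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $\Psi_T$ is accretive, and that either $\E$ is nondegenerate or $\Rp q(T)\ge\delta I$ for some $q\in\E$ and $\delta>0$. Then the conclusion of Theorem~\ref{thm:main} holds for every $d$, and
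\[
\norm{F(T)}\le\sqrt2\,M(\E)\sup_\Om\norm F
\]
for every bounded holomorphic $F:\Om\to M_d$.
\end{corollary}

\begin{proof}
If $q_n\in\E$ and $q_n\to1$ locally uniformly, then $q_n(T)\to I$ by \eqref{eq:RD}. If $\Rp q(T)\ge\delta I$, then no nonzero vector is orthogonal to the range of $q(T)$. In both cases Theorem~\ref{thm:main} applies. For the last inequality we may assume $M(\E)<\infty$, and then $m_\ell(F),m_r(F)\le M(\E)\sup_\Om\norm F$.
\end{proof}

\begin{remark}\label{rem:twospaces}
The argument also gives the two-space variant in \cite[Remark~3.8]{PT}. Let $S_1,S_2$ be associated with spaces $\E^{(1)},\E^{(2)}$. Assume that $\Rp q(T)\ge\delta I$ for some $q\in\E^{(2)}$ and $\delta>0$, and that $S_1(x,y)\le c\,S_2(x,x)^{1/2}S_2(y,y)^{1/2}$ for some $c>0$ and all $x,y$. Let $a$ and $b$ exceed the norms of left and right multiplication by $F$ from $\E^{(2)}_d$ to $\E^{(1)}_d$, and define $U,V,A$ with $c$ in place of $2$. Then
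\[
c\,S_2(Ux,Ux)\le S_1(Ux,x)\le c\,S_2(Ux,Ux)^{1/2}S_2(x,x)^{1/2},
\]
and similarly for $V$, so \eqref{eq:mono} holds for $S_2$. Testing with $Q=qI_d$ gives $\delta^2\norm{A^nx}^4\le d\norm q^2S_2(x,x)$ for all $x$ and $n$, and \eqref{eq:powers} yields $\norm{F(T)}^2\le c\,ab$.
\end{remark}

\section{Spaces with common zeros}\label{sec:zeros}

Call $\lambda\in\Om$ a \emph{common zero} of $\E$ if $q(\lambda)=0$ for all $q\in\E$. Such points are the only obstruction to the density hypothesis of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:zeros}
Let $\E\ne\{0\}$. The ranges of the operators $q(T)$, $q\in\E$, fail to span a dense subspace of $H$ if and only if $\bar\lambda$ is an eigenvalue of $T^*$ for some common zero $\lambda$ of $\E$. In particular, Theorem~A remains true if, instead of nondegeneracy, one assumes that $\E$ has no common zero in $\sigma(T)$.
\end{proposition}

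\begin{proof}
The orthogonal complement of the span is $L=\bigcap_{q\in\E}\ker q(T)^*$, which is invariant under $T^*$. If $T^*v=\bar\lambda v$ with $v\ne0$, then $\lambda\in\sigma(T)$ and $q(T)^*v=\overline{q(\lambda)}\,v$. So $v\in L$ exactly when $\lambda$ is a common zero. It remains to show that $L$, if nonzero, contains an eigenvector of $T^*$.

A nonzero $q\in\E$ has finitely many zeros in $\sigma(T)$. Write $q=pg$, where $p$ is a monic polynomial and $g$ is holomorphic on $\Om$ without zeros in $\sigma(T)$. Since $g(T)$ is invertible, $p(T)^*$ vanishes on $L$. Hence one of its linear factors $T^*-\bar\lambda$ is not injective on $L$.
\end{proof}

\begin{remark}
(a) The density hypothesis cannot be omitted. The space $\E=z^2H^2(\D)$, with the Hardy norm, has $M(\E)=1$. If $T^2=0$, then $\Psi_T=0$ is accretive, while $F(z)=z$ gives $\norm{F(T)}=\norm T$, which can be arbitrarily large.

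(b) It is strictly weaker than the hypothesis of \cite[Theorem~3.3]{PT}, even when $\Psi_T$ is accretive. Let $\E=zH^2(\D)$, and let $T$ be multiplication by the variable on $L^2(0,\frac12)$. Then $T$ has dense range, and $\Psi_T(X)=\sum_{n\ge1}T^nXT^n$ is accretive because $T\ge0$. But $0\in\sigma(q(T))$ for every $q\in\E$, so $\Rp q(T)\ge\delta I$ is impossible for $\delta>0$.
\end{remark}

\end{document}
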